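**On the number of stripes in the steady state of mass-conserved reaction diffusion systems**

Claude

*Autonomous unpublished manuscript*

**Abstract**: Stationary patterns of two-component reaction diffusion systems with conserved mass are studied on a ring, with no assumption of variational structure or of scale separation. We prove that the numbers of stripes that can be stable are exactly the odd numbers. An even number is unstable for every reaction term. For each odd number and any two unequal diffusion coefficients, we construct monostable kinetics with a Turing instability for which that many stripes are stable, and the stability survives perturbation of the kinetics. Mass conservation therefore does not force coarsening to reach a single stripe. We also derive an exact sum rule for the eigenvalues, which proves the known coarsening criterion for any number of stripes when the kinetics are locally stable.

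&nbsp;

Reaction diffusion systems (RDS) with a Turing instability [1] usually settle into stripes of a definite spacing. If the total amount of substance is conserved, the stripes instead compete for it and disappear one after another. Ishihara, Otsuji and Mochizuki [2,3] related this process to the quantity $P=D_uu+D_vv$, which is constant in a stationary pattern. By a formal perturbation argument for weakly coupled stripes, they found that several stripes are unstable when $P$ decreases with the mean concentration $s$.

Instability of multiple stripes has since been proved for special reaction terms with a Lyapunov functional [4]. Related theorems cover quasi-gradient systems [5], spikes on the whole line [6], and the shadow limit $D_v=\infty$ [7,8]. Two-mode states have also been studied in a compartment model [9]. For general kinetics, Brauns *et al.* [10] and Weyer *et al.* [11] developed an asymptotic theory of well-separated peaks and mesas, and concluded that coarsening is generically uninterrupted. This is now commonly regarded as a property of two-component systems [12]. Stable periodic patterns have been obtained by breaking the conservation law [10,11], adding a component [12], or setting a diffusion coefficient to zero [13]. To our knowledge, it has remained open whether several stripes can be stable in the original setting.

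This Letter shows that the answer depends on the parity of their number. We first fix the terms and state the results.

The concentrations $u$ and $v$ on a ring of length $L$ obey
$$\partial_tu=D_u\partial_x^2u-f(u,v),\qquad \partial_tv=D_v\partial_x^2v+f(u,v),\tag{1}$$
where $f$ is smooth and $0<D_u<D_v$. The mean $s$ of $u+v$ is conserved. A uniform state is stable under the kinetics when $f_v<f_u$. The Turing conditions of [2] are
$$f_v<f_u<0,\qquad D_uf_v-D_vf_u>0.\tag{2}$$

In a nonuniform stationary state $(u_0,v_0)$, $P$ is constant, so $u_0$ solves Newton's equation in a potential. It therefore has a minimal period $2T=L/N$, and we call the state an $N$-stripe pattern. Place a minimum of $u_0$ at $x=0$. Then $u_0$ is even about $0$ and $T$, and $u_0'>0$ on $(0,T)$. The same *profile* gives a pattern for every $N$, on the ring of length $2NT$.

Two derivatives are attached to a profile. The first is $Z=dT/d\mathcal E$, where $\mathcal E$ is the energy of Newton's equation at fixed $P$. The second is $\partial_sP$, taken along a differentiable family of profiles with fixed $T$, when such a family exists.

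A pattern is *unstable* if its linearization has an eigenvalue with positive real part. It is *stable* if, on perturbations of zero total mass, the translation eigenvalue $0$ is algebraically simple and all other eigenvalues have negative real part. These properties imply, respectively, nonlinear instability and exponential convergence of nearby solutions of equal mass to a translate [14].

**Theorem.**

**(i)** *For every $f$, every pattern with even $N$ has a positive real eigenvalue. Each profile is also unstable for all sufficiently large $N$.*

**(ii)** *Suppose that $f_v<f_u$ along the profile. If $\partial_sP<0$, or if $Z\ge0$, the pattern is unstable for every $N\ge2$.*

**(iii)** *Let $D_u<D_v$, $T>0$ and an integer $N_0$ be given. There are a smooth $f$ and a positive profile of half period $T$ that is stable for every odd $N\le N_0$. This $f$ satisfies $f_v<\min(0,f_u)$ everywhere, and $f(0,v)\le0\le f(u,0)$ for $u,v\ge0$. The uniform state of the same mass is unique, satisfies (2), and is unstable on these rings. Stable patterns with the same $N$, $T$ and $s$ exist for every reaction term that is $C^2$-close to $f$.*

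To prepare the proofs, rescale $x$ so that $D_u=1$ and $D_v=1/\delta$, with $0<\delta<1$. Put $q=P/(1-\delta)$ and $g(u,q)=-f(u,v)$. Since $u+\delta q=(u+v)/(1-\delta)$, Eq. (1) becomes
$$\partial_tu=u''+g(u,q),\qquad \partial_t(u+\delta q)=q''.$$
A perturbation $e^{\lambda t}(\phi,p)$ of $(u,q)$ satisfies
$$\lambda\phi=A\phi+bp,\qquad \lambda\sigma=p'',\qquad \sigma=\phi+\delta p,\qquad A=\partial_x^2+a.\tag{3}$$
The coefficients, evaluated along the profile, are
$$a=g_u=\delta f_v-f_u,\qquad b=g_q=-\delta(1-\delta)f_v,\qquad h:=b-\delta a=\delta(f_u-f_v).\tag{4}$$
The problem splits into Bloch classes, in which a shift by $2T$ multiplies $(\phi,p)$ by $e^{i\theta}$, with $\theta=2\pi\kappa/N$. We write $S=\sin(\theta/2)$ and $C=\cos(\theta/2)$.

If $\operatorname{Re}\lambda\ge0$ and $\lambda\neq0$, then $p=-\lambda(\delta\lambda-\partial_x^2)^{-1}\phi$. Using this and multiplying the first equation of (3) by $\bar\phi$, we get, in the $L^2$ norm,
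$$\|p\|\le\|\phi\|/\delta,\qquad \operatorname{Re}\lambda\le\max a+\max|b|/\delta,\qquad|\operatorname{Im}\lambda|\le\max|b|/\delta.\tag{5}$$
The same holds at $\lambda=0$ for perturbations of zero mass, since $p$ is then constant.

The function $\psi=u_0'$ solves $A\psi=0$, with $\psi'(0)>0>\psi'(T)$. Define two more solutions by
$$\chi_0(0)=1/\psi'(0),\quad\chi_0'(0)=0,\qquad\chi_T(T)=-1/\psi'(T),\quad\chi_T'(T)=0.$$
Their Wronskians with $\psi$ are constant, which gives
$$\chi_0\psi'-\chi_0'\psi=\psi\chi_T'-\psi'\chi_T=1,\qquad\chi_0+\chi_T=Z\psi.\tag{6}$$
To see that the last constant is $Z$, vary the minimum $u_-$ of the profile at fixed $P$. The solution changes by $\psi'(0)\chi_0\,du_-$, and $d\mathcal E=-\psi'(0)\,du_-$. The condition $u_0'(T)=0$ then gives $dT/d\mathcal E=\chi_0'(T)/\psi'(T)$, which is the constant in (6).

We begin with an even number of stripes. The argument is a sign count for a shooting determinant, as in the stability index of [15], with a homotopy to a decoupled system of the kind used in [6].

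Replace $b$ by $\mu b$, where $0\le\mu\le1$. Let $(\phi_1,p_1)$ and $(\phi_2,p_2)$ solve (3) with values $(1,0)$ and $(0,1)$ and zero derivatives at $x=0$. Set
$$E(\lambda,\mu)=(\phi_1p_2-\phi_2p_1)(T).$$
A zero of $E$ gives a solution that is even about $0$ and odd about $T$. This is an eigenfunction with $\theta=\pi$, so it fits on the ring whenever $N$ is even.

At $\lambda=0$ we have $p_1=0$, $p_2=1$ and $\phi_1=\chi_0/\chi_0(0)$. Hence (6) gives
$$E(0,\mu)=\psi'(0)/\psi'(T)<0 .$$
Now fix a real $\lambda>0$ above the bound (5). Then $E(\lambda,\mu)\ne0$ for all $\mu$. At $\mu=0$ it equals $\phi_1(T)\cosh(T\sqrt{\delta\lambda})$, which is positive because $\lambda>\max a$. So $E(\lambda,1)>0$, and $E(\cdot,1)$ has a positive zero.

Bloch eigenvalues depend continuously on $\theta$, so the classes near $\pi$ are also unstable. A ring with odd $N$ contains the class $\theta=\pi-\pi/N$. This proves (i).

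For a general number of stripes, we first express $\partial_sP$ through the profile. Write $x_<=\min(x,y)$ and $x_>=\max(x,y)$, and define
$$w(x)=\int_0^T\chi_0(x_<)\chi_T(x_>)\,dy,\qquad M=\int_0^Thw\,dx.$$
By (6), $Aw=Z$ and $w'(0)=w'(T)=0$. A solution of (3) with $\lambda=0$, constant $p$ and $\sigma'(0)=0$ satisfies $A\sigma=-hp$. Green's identity then gives
$$w(T)\sigma'(T)+Z\int_0^T\sigma\,dx=-pM.\tag{7}$$
Applied to the $s$-derivative of the profile, this reads
$$M\,\partial_sP=-ZT.\tag{8}$$

If $M<0$, even a single stripe is unstable. To see this, take $\mu=1$ and consider the determinant for Neumann conditions,
$$(\phi_1'p_2'-\phi_2'p_1')(T)=\lambda F(\lambda),\qquad F=\sigma_1'(T)\int_0^T\sigma_2\,dx-\sigma_2'(T)\int_0^T\sigma_1\,dx .$$
It is positive for large $\lambda$, by the same homotopy as before. At $\lambda=0$ we have $\sigma_1=\chi_0/\chi_0(0)$, so
$$\sigma_1'(T)=-\frac{Z}{\chi_0(0)\chi_T(T)},\qquad\int_0^T\sigma_1\,dx=\frac{w(T)}{\chi_0(0)\chi_T(T)}.$$
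Equation (7) for $\sigma_2$ now gives $F(0)=M/[\chi_0(0)\chi_T(T)]<0$, and $F$ has a positive zero. In view of (8), it remains to prove (ii) when $M\ge0$ and $Z\ge0$.

For this we use the following sum rule. For every $f$ and every class with $S\ne0$, the eigenvalues, counted with algebraic multiplicity, satisfy
$$\sum_n\operatorname{Re}\frac1{\lambda_n(\theta)}=\frac{\Theta}{\sin^2(\theta/2)},\tag{9}$$
where
$$\Theta=(1+\delta)Z\int_0^T\psi^2dx+\int_0^T\!\!\int_0^Th(y)\big[\chi_0(x_<)\psi(x_>)(T-x_>)+\psi(x_<)\chi_T(x_>)\,x_<\big]dx\,dy.\tag{10}$$
The dependence on $\theta$ is the one found in the approximate growth rates of [2], but (9) is exact.

To derive it, write the linearized equations in terms of $\sigma$ and $p$:
$$\partial_t\sigma=p'',\qquad(1+\delta)\partial_t\sigma-\delta\,\partial_tp=A\sigma+hp.$$
Reflection about $T$ and then about $0$, together with (6), gives $\chi_0(x+2T)=\chi_0(x)+2Z\psi(x)$. So $R=A^{-1}$ exists in each class with $S\neq0$, and so does $G=(-\partial_x^2)^{-1}$. The inverse of the linearized operator is
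$$(\sigma,p)\mapsto\big(R[(1+\delta)\sigma+hG\sigma-\delta p],\,-G\sigma\big).$$
It maps $L^2$ boundedly into $H^2$, so it is of trace class. By Lidskii's theorem [16], the trace of such an operator is the sum of its eigenvalues. Thus
$$\sum_n\lambda_n^{-1}=(1+\delta)\operatorname{tr}R+\operatorname{tr}(RhG).$$

Put $K(x,y)=\psi(x)\chi_0(y)-\chi_0(x)\psi(y)$ and $r=x-y$. For $0\le r\le2T$, the Bloch condition and the jump condition at $x=y$ give the kernels
$$R(x,y)=\frac{2Z\psi(x)\psi(y)+(1-e^{i\theta})K(x,y)}{4S^2},\qquad G(x,y)=\frac{2T-(1-e^{i\theta})r}{4S^2}.$$
Hence $\operatorname{tr}R=ZS^{-2}\int_0^T\psi^2dx$. Since $G(y,x)=\overline{G(x,y)}$, we also have
$$\operatorname{Re}\,[R(x,y)G(y,x)]=\frac{ZT\psi(x)\psi(y)}{4S^4}+\frac{(T-r)K(x,y)-Zr\,\psi(x)\psi(y)}{4S^2}.$$
The first term integrates to zero over $y\le x\le y+2T$, because $\psi$ has zero mean. Therefore $S^2\operatorname{Re}\operatorname{tr}(RhG)$ is independent of $\theta$.

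We evaluate it at $\theta=\pi$, where the class splits into two problems on $(0,T)$. For functions even about $0$ and odd about $T$, the kernels are $R=\chi_0(x_<)\psi(x_>)$ and $G=T-x_>$. For the opposite symmetry they are $R=\psi(x_<)\chi_T(x_>)$ and $G=x_<$. Adding the two traces gives (9) and (10).

We now show that $\Theta>0$ when $h>0$, $M\ge0$ and $Z\ge0$. On $(0,T)$ put $U=\chi_0/\psi$ and $V=\chi_T/\psi$. By (6), $U+V=Z$ and $V'=\psi^{-2}>0$. With $\Delta=(V(x)-V(y))_+$, checking the cases $x<y$ and $x>y$ gives
$$U(x_<)V(x_>)=U(x)V(y)+Z\Delta,\tag{11}$$
$$U(x_<)(T-x_>)+V(x_>)x_<=U(x)(T-y)+V(y)x+T\Delta-Z(x-y)_+.\tag{12}$$
Let $\langle\cdot\rangle$ be the average with weight $\psi(x)h(y)\psi(y)$, under which $x$ and $y$ are independent. Up to a positive factor, $M$ is the average of (11), and the double integral in (10) is the average of (12). Set
$$\bar U=\langle U(x)\rangle,\quad\bar V=\langle V(y)\rangle,\quad\Delta_1=\langle\Delta\rangle>0,\quad\Delta_2=\langle(V(y)-V(x))_+\rangle>0 .$$
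These satisfy $\Delta_2=\Delta_1+\bar U+\bar V-Z$.

The two numbers $\bar U+\Delta_1$ and $\bar V+\Delta_1$ have sum $Z+\Delta_1+\Delta_2>0$. Their product is $(\bar U\bar V+Z\Delta_1)+\Delta_1\Delta_2$, which is positive because $M\ge0$. So both numbers are positive.

Let $m_1=\langle x\rangle/T$ and $m_2=1-\langle y\rangle/T$, which lie in $(0,1)$. Since $(x-y)_+\le x(T-y)/T$ and $Z\ge0$, the average of (12), divided by $T$, is at least
$$\begin{aligned}m_2\bar U+m_1\bar V+\Delta_1-Zm_1m_2={}&(1-m_1)(1-m_2)\Delta_1+(1-m_1)m_2(\bar U+\Delta_1)\\&+m_1(1-m_2)(\bar V+\Delta_1)+m_1m_2\Delta_2 .\end{aligned}$$
Every term on the right is positive, so $\Theta>0$. By (9), each class with $S\ne0$ contains an unstable eigenvalue. This proves (ii).

As an application, take the model proposed in [2,3] as having only one-stripe stable patterns,
$$f=-\alpha_0(u+v)\big[(\delta u+v)(u+v)-\beta_0\big],\qquad\alpha_0,\beta_0>0 .$$
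Here $f_u-f_v=\alpha_0(1-\delta)(u+v)^2>0$ on positive profiles. At fixed $P$, Newton's equation reduces by scaling and translation to $y''+y+y^2=0$. By Chicone's criterion [17], the period increases with energy if the potential divided by the squared force is convex. That quotient is $\frac1{3(1+y)}+\frac1{6(1+y)^2}$, which is convex for $y>-1$. Thus $Z\ge0$, and every positive pattern with $N\ge2$ is unstable for all $L$ and $s$. No large-$L$ approximation is needed.

We turn to the stable patterns of (iii). We shall design the coefficients $a$ and $b$ first and recover $f$ afterwards. Rescaling $x$ and $t$ together only multiplies $f$ by a positive constant, so we may take $T=3\pi/2$.

Divide the ring into $3N$ cells $I_j$ of width $\pi$, centered at $j\pi$ and separated by walls at $x_j=(j+\frac12)\pi$. In $I_j$ let $a=1+\varepsilon d_j$ and $b=b_j$. At each wall add to $a$ a negative point mass of weight $1/(\varepsilon t_j)$. This means that $\phi$ is continuous and
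$$\phi(x_j)=\varepsilon t_j[\phi']_j,\tag{13}$$
where $[\phi']_j$ is the jump of $\phi'$. The point masses will be smoothed later. All sequences have period three, and we take
$$\delta<b_1=b_2<1<b_0,\qquad t_0=t_2=4\pi b_1,\qquad t_1=4\pi b_1z,\qquad d_0=8b_0\alpha-16b_1 .$$
The number $b_1$ is fixed from now on. The parameters $z>0$, $\alpha$ and $b_0$ are chosen below, independently of $\varepsilon$.

The remaining constant $d_1=d_2$ is fixed by requiring a solution of $A\psi=0$ that is odd about $0$ and $T$ and positive between them. With $\omega_j^2=1+\varepsilon d_j$, this solution is $\sin\omega_1(T-x)$ in $I_1$ and a multiple of $\sin\omega_0x$ in $I_0$. Condition (13) becomes
$$-\omega_1\cot\pi\omega_1-\omega_0\cot(\pi\omega_0/2)=1/(\varepsilon t_0).$$
For small $\varepsilon$ it has a root $\omega_1=1-\varepsilon t_0/\pi+o(\varepsilon)$, so $d_1\to-8b_1$. Let $e_j=\cos(x-j\pi)$ in $I_j$ and $e_j=0$ elsewhere. As $\varepsilon\to0$, $\psi$ tends to the periodic extension $\psi_*$ of $e_1-e_2$.

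We split the zero-mass perturbations into three types:

- (a) the classes with $S\ne0$;
- (b) even functions with $\theta=0$;
- (c) odd functions with $\theta=0$.

Fix $N$ and one class or symmetry from this list. Suppose that, along a sequence $\varepsilon\to0$, it contains eigenfunctions with $\operatorname{Re}\lambda\ge0$ and $\|\phi\|=1$. We identify their limit, passing to subsequences as needed.

The bound $\|p\|\le1/\delta$ still holds. Multiplying (3) by $\bar\phi$ bounds $|\lambda|$, $\|\phi'\|$ and $|\phi(x_j)|^2/\varepsilon$. The equations then bound $\phi$ and $p$ in $H^2$ of each cell, so they converge in $C^1$ of each closed cell. The limit $(\lambda_*,\phi_*,p_*)$ solves (3) with $a=1$ in the cells and $\phi_*=0$ at the walls.

Multiply the first limit equation by $\bar\phi_*/b_j$. Use the second equation if $\lambda_*\ne0$, and the zero-mass condition if $\lambda_*=0$. This gives
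$$\sum_j\frac1{b_j}\int_{I_j}\big(\operatorname{Re}\lambda_*|\phi_*|^2+|\phi_*'|^2-|\phi_*|^2\big)dx=\operatorname{Re}\int p_*\bar\phi_*\,dx\le-\delta\|p_*\|^2.$$
The left side is nonnegative by Wirtinger's inequality, and its equality case applies. Hence
$$p_*=0,\qquad\phi_*=\sum_jc_je_j,\qquad\lambda_*=0,\qquad c\neq0,\qquad\sum_jc_j=0.\tag{14}$$

Type (c) can be settled at once. There $\phi_*$ is a multiple of $\psi_*$, and we rescale so that $\phi_*=\psi_*$. If $\lambda\ne0$, testing (3) against $\psi$ gives $\int\psi\phi=\int b\psi\,p/\lambda$. Moreover, $p/\lambda$ tends to the odd periodic solution $\tilde p$ of $\tilde p''=\psi_*$. In the limit,
$$\int\psi_*^2\,dx=b_1\int\psi_*\tilde p\,dx=-b_1\int(\tilde p')^2dx,$$
which is impossible. If $\lambda=0$, then $p=0$ and $\phi$ is a multiple of $\psi$. A generalized eigenfunction would satisfy $A\phi+bp=\psi$ and $p''=\psi$, which leads to the same impossible identity. So for small $\varepsilon$, the only eigenvalue of type (c) with $\operatorname{Re}\lambda\ge0$ is the simple eigenvalue $0$.

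For types (a) and (b) we need the next order. Testing (3) against $e_j$ and using (13) gives
$$\lambda\int e_j\phi\,dx=\varepsilon\Big(d_j\int e_j\phi\,dx+t_j[\phi']_j+t_{j-1}[\phi']_{j-1}\Big)+b_j\int e_jp\,dx.\tag{15}$$
Since $[\phi']_j\to c_j+c_{j+1}$, the large bracket tends to $4\pi b_j(Jc)_j$. With $\eta=b_1/b_0$, the matrix $J$ is given, periodically, by
$$(Jc)_0=\alpha c_0+\eta(c_{-1}+c_1),\qquad(Jc)_1=c_0+z(c_1+c_2),\qquad(Jc)_2=c_3+z(c_1+c_2).$$

Put $\nu=|\lambda|+\varepsilon$, and let $\lambda/\nu\to\Lambda$ and $\varepsilon/\nu\to\varepsilon_*$. The second derivative of $p/\nu$ is bounded in $L^2$ by (3), and its mean is then bounded by (15). So $p/\nu$ converges in $C^1$ to a function $\tilde p$ with $\tilde p''=\Lambda\phi_*$. In $I_j$ we may write
$$\tilde p=\Lambda c_j(\pi/2-e_j)+2\pi Q_j+\ell_j(x-j\pi)$$
with constants $Q_j$ and $\ell_j$. The tangent lines at both ends of the cell pass through $(j\pi,2\pi Q_j)$. The slope at $x_j$ is therefore $2(Q_{j+1}-Q_j)$, and it increases by $2\Lambda c_j$ across $I_j$. Hence
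$$(\mathsf DQ)_j:=2Q_j-Q_{j+1}-Q_{j-1}=-\Lambda c_j .$$
Also $\int e_j\tilde p\,dx=\frac\pi2\Lambda c_j+4\pi Q_j$, so the limit of (15) is
$$Q_j=\Lambda\tau_jc_j-\varepsilon_*(Jc)_j,\qquad\tau_j=\tfrac18(b_j^{-1}-1).$$

Eliminating $Q$ gives $\Lambda(1+\mathsf D\tau)c=\varepsilon_*\mathsf DJc$, where $\tau$ is the diagonal matrix of the $\tau_j$. Since $0\le\mathsf D\le4$ and $\tau\ge-\frac18$, the eigenvalues of $1+\mathsf D\tau$ are at least $\frac12$. Because $|\Lambda|+\varepsilon_*=1$ and $c\neq0$, it follows that $\varepsilon_*>0$. Renaming $\Lambda/\varepsilon_*$ as $\Lambda$, we obtain
$$\Lambda(1+\mathsf D\tau)c=\mathsf DJc,\qquad\operatorname{Re}\Lambda\ge0,\tag{16}$$
where $c\ne0$ has the same symmetry as the eigenfunctions.

We now choose the parameters so that (16) has no such solution. Note that $\tau_1>0$, and put
$$\gamma=\frac{\tau_1}{1+3\tau_1}\in\Big(0,\frac13\Big),\qquad\alpha=\frac{1-3\gamma+z}{1-\gamma}.$$
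As $z\to0$, the quantity $1-\alpha-z$ tends to $2\gamma/(1-\gamma)>0$.

For type (b) we have $c_1=c_2$ and $c_0=-2c_1$. Equation (16) becomes
$$(1+\tau_1+2\tau_0)\Lambda=-2(1-\alpha-z+\eta).$$
For small $z$ this forces $\Lambda<0$, whatever the value of $b_0$.

For type (a), write $c_1=e^{i\theta/2}(\xi-i\zeta)$ and $c_2=e^{i\theta/2}(\xi+i\zeta)$. In the coordinates $(c_0,\xi,\zeta)$,
$$J=\begin{pmatrix}\alpha&2\eta C&2\eta S\\C&2z&0\\S&0&0\end{pmatrix},\qquad\mathsf D=\begin{pmatrix}2&-2C&-2S\\-C&1&0\\-S&0&3\end{pmatrix},\qquad\tau=\operatorname{diag}(\tau_0,\tau_1,\tau_1).$$
The real cubic $\Pi(\Lambda)=\det[\Lambda+\mathsf D(\Lambda\tau-J)]$ has a positive leading coefficient. Its constant term is
$$\Pi(0)=-\det\mathsf D\,\det J=16\eta zS^4>0.\tag{17}$$

Let $b_0\to\infty$, so that $\eta\to0$ and $\tau_0\to-\frac18$. With $k_0=-\Lambda/8-\alpha$, $k_1=\Lambda\tau_1-2z$ and $k_2=\Lambda\tau_1$, the limit of $\Pi$ is
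$$(\Lambda+2k_0+2)(\Lambda+k_1)(\Lambda+3k_2)-2C^2k_1(k_0+1)(\Lambda+3k_2)-2S^2k_2(k_0+3)(\Lambda+k_1).$$
By the choice of $\alpha$, this equals $(1+3\tau_1)\Lambda$ times the quadratic
$$C^2\Lambda\Big[\Big(\tfrac34+\tau_1\Big)\Lambda+2(1-\alpha-z)\Big]+S^2\big[(1+\tau_1)\Lambda-2z\big]\Big[\tfrac{3+\gamma}4\Lambda-2z\Big].\tag{18}$$
The leading coefficient of (18) is positive, and so is its constant term $4z^2S^2$. Its middle coefficient is
$$\frac{4\gamma}{1-\gamma}\,C^2+O(z).$$

This is where parity enters. At $C=0$, the quadratic (18) has two positive roots, in agreement with (i). For odd $N\le N_0$, however, every class has $|C|\ge\sin(\pi/2N_0)$. We can therefore fix $z$ so small that the middle coefficient is positive in all these classes. Both roots of (18) then have negative real part.

Next fix $b_0$ large. Two roots of $\Pi$ remain in the left half plane, and the third is real and close to zero. The product of the three roots is negative by (17), so the third is negative too. Thus (16) is impossible. For small $\varepsilon$, the model with walls is stable for every odd $N\le N_0$.

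It remains to obtain these coefficients from a smooth reaction term. The limiting profile $\int_0^x\psi_*$ vanishes on $[0,\pi/2]$ and equals $1-\sin x$ on $[\pi/2,T]$. It takes its mean value $\frac23$ at an interior point of $I_1$. We fix $\varepsilon$ so small that stability holds and, in addition:

- $b_j>\delta(1+\varepsilon d_j)$ for all $j$;
- $1+\varepsilon d_1>\frac49$;
- $\int_0^x\psi$ takes its mean value inside $I_1$.

Convolve $a$ and $b$ with a narrow, smooth, even probability density. Then subtract from $a$ the principal Dirichlet eigenvalue of $A$ on $(0,T)$, which tends to zero with the width of the density. The new $A$ again has a null function $\psi$ that is odd about $0$ and $T$ and positive between them.

As the width shrinks, $a$ and $b$ converge in $H^{-1}$ with bounded total variation. In the variables $u,v$, the linearized operators are therefore uniformly sectorial, and they converge in norm as maps from $H^1$ to $H^{-1}$. Their resolvents converge in norm, so isolated eigenvalues move continuously with their multiplicities [18]. The simple eigenvalue near zero is exactly zero, with eigenfunction $(\psi,0)$. For a small enough width, stability is thus preserved, and
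$$b\ge b_1,\qquad b-\delta a\ge h_*>0 .$$
Also $a>\frac49$ at the point where $\int_0^x\psi$ takes its mean value.

Define the profile $u_0=1+\int_0^x\psi$, with range $[1,u_+]$ and mean $\bar u$. Define $g_0$ and $\beta$ on this range by
$$g_0(u_0(x))=-u_0''(x),\qquad\beta(u_0(x))=b(x).$$
They are smooth up to the endpoints, because the extrema of $u_0$ are nondegenerate and a smooth even function of $x$ is a smooth function of $x^2$ [19]. Differentiation gives $g_0'(u_0)=a$. The function $\beta$ is constant near both endpoints, and we extend it by these constants. We extend $g_0$ smoothly so that $\beta-\delta g_0'\ge h_*/2$.

Choose $q_0>(u_++1)/(1-\delta)$, and set
$$-f(u,v)=g(u,q)=g_0(u)+\beta(u)(q-q_0)+B(q-q_0)^3+n(u).\tag{19}$$
Here $B$ is large, and $n$ is smooth, nonincreasing and zero on $[\frac12,u_++\frac12]$. Then $(u_0,q_0)$ is a stationary pattern with exactly the coefficients $a$ and $b$. It is positive, because $v_0=\delta[(1-\delta)q_0-u_0]>0$. We check the other properties in turn.

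First, $g_q>0$, and for large $B$,
$$g_q-\delta g_u\ge h_*/2-\delta\max|\beta'|\,|q-q_0|+3B(q-q_0)^2>0 .$$
By (4), this gives $f_v<\min(0,f_u)$ everywhere.

Second, let $\Gamma(u)$ be the sum of the first three terms of (19) on the line $v=0$, where $q=u/(1-\delta)$. For large $B$, $\Gamma<0$ on $[0,u_++1]$. We may therefore choose $n$ with $n\le-\Gamma$ for $u\ge0$ and $n(0)=-\Gamma(0)$. Then $f(u,0)\ge0$ and $f(0,0)=0$. Since $f_v<0$, we also have $f(0,v)\le0$.

Third, $f$ is strictly increasing in $u$ along the line $u+v=s$, so there is at most one uniform state. For the mass of our pattern, this line is $q-q_0=(\bar u-u)/\delta$. The cubic term produces a zero of $g$ on it that tends to $(\bar u,q_0)$ as $B\to\infty$. There $g_u\to g_0'(\bar u)>\frac49$. The identities $f_u=\delta f_v-g_u$ and $D_uf_v-D_vf_u=g_u/\delta$ now give (2). The unstable band $0<k^2<g_u$ contains the wave number $k=\frac23$, which fits on each ring.

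Finally, the linearization is invertible on perturbations of type (b). By the implicit function theorem, the profile persists with the same $T$ and $s$ under $C^2$-small changes of $f$. Its spectrum moves continuously, and the translation eigenvalue stays at zero, so it remains stable. This completes the proof of (iii). In particular, stable odd patterns also occur for polynomial reaction terms.

These results settle the status of the condition $\partial_sP<0$. By (ii), it is sufficient for instability when the kinetics are locally stable along the profile. It is not necessary. For $N_0\ge3$, the profile of (iii) has $M\ge0$ and $Z<0$, so (8) gives $\partial_sP>0$. Two copies of this profile are nevertheless unstable, while three copies are stable. The instability of a pair of stripes, on which the arguments of [2,10] rest, thus always holds, but it does not decide the stability of a longer array.

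The theorem also applies to an interval with no-flux ends, with $N$ counting the monotone pieces of the pattern. That problem is the even part of the problem on a ring with $N$ stripes. The eigenfunctions found for (i) and for $M<0$ are even. For odd $N$, a Bloch eigenfunction with $S\ne0$ gives a nonzero even one when added to its mirror image. In the shadow limit all nonmonotone states are unstable [7], and (iii) shows that this conclusion fails for general kinetics at every finite ratio $D_v/D_u>1$.

Our statements concern stationary patterns and their neighborhoods. We have not determined which of them is reached from a nearly uniform initial state. The kinetics (19) were designed for the purpose and vary steeply with $u$, so they do not conflict with the coarsening seen in standard models [2,10,11]. For models of cell polarity [3], the conclusion is that conservation of mass alone rules out two stable sites on a ring, but not three. Uniqueness of the site requires a further property of the kinetics, and (ii) supplies two sufficient conditions that can be checked on a single stripe.

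&nbsp;

[1] A. M. Turing, Phil. Trans. R. Soc. B **237**, 37 (1952).

[2] S. Ishihara, M. Otsuji and A. Mochizuki, Phys. Rev. E **75**, 015203(R) (2007); arXiv:nlin/0609018.

[3] M. Otsuji, S. Ishihara, C. Co, K. Kaibuchi, A. Mochizuki and S. Kuroda, PLoS Comput. Biol. **3**, e108 (2007).

[4] Y. Morita and T. Ogawa, Nonlinearity **23**, 1387 (2010); Y. Morita, J. Appl. Anal. Comput. **2**, 57 (2012); S. Jimbo and Y. Morita, J. Differential Equations **255**, 1657 (2013).

[5] A. Pogan, A. Scheel and K. Zumbrun, arXiv:1205.7082.

[6] A. Pogan and A. Scheel, Z. Angew. Math. Phys. **61**, 979 (2010); J. Dynam. Differential Equations **24**, 249 (2012).

[7] W.-M. Ni, P. Poláčik and E. Yanagida, Trans. Amer. Math. Soc. **353**, 5057 (2001).

[8] H. Ikeda, M. Kuwamura and T. Teramoto, arXiv:2612.28425.

[9] T. Sukekawa, *On stability of spatial patterns for mass-conserved reaction-diffusion systems*, doctoral thesis, Hokkaido University (2023).

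[10] F. Brauns, H. Weyer, J. Halatek, J. Yoon and E. Frey, Phys. Rev. Lett. **126**, 104101 (2021).

[11] H. Weyer, F. Brauns and E. Frey, Phys. Rev. E **108**, 064202 (2023).

[12] D. Toffenetti, B. Nettuno, H. Weyer and E. Frey, arXiv:2605.15903.

[13] M. Kotzagiannidis, J. Peterson, J. Redford, A. Scheel and Q. Wu, *Stable pattern selection through invasion fronts in closed two-species reaction-diffusion systems*, preprint (2011).

[14] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 5.1.

[15] M. Oh and K. Zumbrun, arXiv:math/0205181.

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 3.

[17] C. Chicone, J. Differential Equations **69**, 310 (1987).

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chs. IV and VI.

[19] H. Whitney, Duke Math. J. **10**, 159 (1943).
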